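# A computer-free proof that the icosahedron is the unique largest three-distance set in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twelve points of $\mathbb R^3$ with at most three mutual distances are the vertices of a regular icosahedron. The known proofs of this theorem rely on computer enumeration. We give a short proof by hand, by reducing the squared distances modulo 2.

## 1. Introduction

**Theorem.** *Every set of twelve points in $\mathbb R^3$ with at most three distinct distances is the vertex set of a regular icosahedron. In particular, the largest three-distance set in $\mathbb R^3$ has exactly twelve points.*

**Previous results.** Einhorn and Schoenberg [5] conjectured the theorem. The general bound of Bannai–Bannai–Stanton [1] and Blokhuis [2] allows 20 points.

Shinohara [14] gave the first proof. Using Dol'nikov's theorem on diameter graphs [4] and a case analysis of triangle-free graphs, he finds a five-point two-distance subset. He then invokes the classification of the 27 such sets [5] and determines their extensions by computer. Szöllősi and Östergård [15] verified the theorem independently, by exhaustive generation of edge-coloured graphs and Gröbner basis computations. I know of no other proof.

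**What is new.** The proof below uses no computer, no classification of smaller distance sets and no diameter graphs. Beyond basic algebra and geometry it needs only two textbook theorems.

* **Extension of valuations** (Chevalley; see [8, Ch. XII]). The 2-adic valuation of $\mathbb Q$ extends to a valuation of $\mathbb R$.
* **Kneser's theorem** [7]. If $S,T$ are finite nonempty subsets of an abelian group and $H=\{h:h+S+T=S+T\}$, then $|S+T|\ge |S|+|T|-|H|$.

The main observation is that twice a Gram matrix is alternating modulo 2, so its rank drops from at most 3 to at most 2. This leaves two possibilities for the residues of the squared distances (§2). One forces the icosahedron (§3), and the other is impossible (§4).

**Sources of ideas.** Congruences for distance determinants were used by Graham, Rothschild and Straus [6], and a 2-adic valuation of $\mathbb R$ by Monsky [10]. Blokhuis [2] and Nozaki [13] studied distance sets modulo primes and prime ideals. Our eigenvalue arguments adapt those of Larman–Rogers–Seidel [9], Neumaier [11] and Nozaki [12].

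**Elementary facts.** Write $D(x,y)=|x-y|^2$.

* **(G1)** At most two points have prescribed distances from three non-collinear points. In particular, there is no $K_{3,3}$ whose nine edges have equal length.
* **(G2)** At most four points in space, or three in a plane, are mutually equidistant.
* **(G3)** A set with at most $s$ distances has at most $2s+1$ points on a circle. It has at most $s+1$ points on a line, and $s+1$ only if they are equally spaced.
* **(G4)** Four distinct coplanar points in which disjoint pairs have equal lengths form a rectangle.
* **(G5)** A set in $\mathbb R^3$ with at most two distances has at most six points.

For (G4), the hypothesis says that $p_1+p_2-p_3-p_4$, $p_1-p_2+p_3-p_4$ and $p_1-p_2-p_3+p_4$ are mutually orthogonal. In a plane one of them vanishes, so two of the equal segments bisect each other. Fact (G5) is due to Croft [3], and the appendix gives a short proof.

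## 2. Reduction modulo 2

Let $X\subset\mathbb R^3$ have twelve points and at most three distances. Extend the 2-adic valuation to $\mathbb R$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. The ring $\mathcal O$ contains all real algebraic integers, and the field $k=\mathcal O/\mathfrak m$ has characteristic 2.

Rescale $X$ so that a squared distance of least valuation equals 1. Then every $D(x,y)$ lies in $\mathcal O$. Let $d(x,y)\in k$ be its residue, and put
$$R=\{d(x,y):x,y\in X,\ x\ne y\}.$$
Thus $1\in R$ and $|R|\le3$. Fix $o\in X$ and put $z(x)=d(o,x)$. For $v,w\in k^2$ write $[v,w]=v_1w_2+v_2w_1$ for the determinant.

**Lemma 1.** *There is a map $u:X\to k^2$ such that, for all $x,y\in X$,*
$$d(x,y)=z(x)+z(y)+[u(x),u(y)].\tag{1}$$
*Either $u=0$ or $u(X)$ spans $k^2$. If $R\subseteq\mathbb F_2$, then $u(X)\subseteq\mathbb F_2^2$.*

*Proof.* The real matrix $2\langle x-o,y-o\rangle=D(o,x)+D(o,y)-D(x,y)$ has rank at most 3. Its reduction $g(x,y)=z(x)+z(y)+d(x,y)$ is therefore an alternating matrix whose $4\times4$ minors vanish. Hence its $4\times 4$ Pfaffians vanish:
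$$g(x,y)g(p,q)=g(x,p)g(y,q)+g(x,q)g(y,p).$$
If $g=0$, take $u=0$. Otherwise fix $p,q$ with $g(p,q)\neq0$ and take $u(x)=\bigl(g(x,p),\,g(x,q)/g(p,q)\bigr)$. ∎

**Lemma 2.** *One of the following holds:*

* *(a) $|R|=3$, and $R$ lies in an additive subgroup $V\subseteq k$ of order 4;*
* *(b) $R=\{0,1\}$.*

*Proof.* This is clear if $0\in R$, so assume $0\notin R$.

Let $f\in k[t]$ have degree at most 2. Squaring is additive in $k$, so by (1) every column of the $12\times12$ matrix $\bigl(f(d(x,y))\bigr)$ lies in the span of the seven functions
$$1,\quad z,\quad u_1,\quad u_2,\quad z^2,\quad u_1^2,\quad u_2^2.$$
This matrix thus has rank at most 7. If $|R|\le2$, the choice $f=\prod_{\rho\in R}(t+\rho)$ would make it a nonzero multiple of the identity. So $|R|=3$.

For $\rho\in R$, let $f_\rho$ be the quadratic equal to 1 at $\rho$ and to 0 on the rest of $R$. Put $\kappa_\rho=f_\rho(0)\ne0$. The matrix obtained from $f_\rho$ is $\kappa_\rho I+A_\rho$, where $A_\rho$ has entries in $\mathbb F_2$. So $\kappa_\rho$ is a root of multiplicity at least 5 of the characteristic polynomial of $A_\rho$. That polynomial has degree 12, so $\kappa_\rho$ has degree at most 2 over $\mathbb F_2$. Hence $\kappa_\rho\in\mathbb F_4\setminus\{0\}$.

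Since $\sum f_\rho=1$, the three $\kappa_\rho$ sum to 1. A sum of three elements of $\mathbb F_4\setminus\mathbb F_2$ is never in $\mathbb F_2$, so some $\kappa_\gamma$ equals 1. Writing $R=\{\alpha,\beta,\gamma\}$, this says $\alpha\beta=(\gamma+\alpha)(\gamma+\beta)$, that is, $\alpha+\beta+\gamma=0$. Take $V=R\cup\{0\}$. ∎

## 3. Case (a) gives the icosahedron

In case (a), the distance between two distinct points of $X$ is determined by $d$. Note also that a two-element subset of $R$ is determined by its sum.

Call a pair $p,q\in X$ an *axis* if there are numbers $r<s$ such that $\{D(x,p),D(x,q)\}=\{r,s\}$ for all ten other points $x\in X$.

**Proposition 3.** *In case (a), $X$ has an axis.*

*Proof.* Suppose that it has none.

**Step 1: four points have distinct collinear images under $u$.**

Suppose $p\ne q$ and $u(p)=u(q)$. By (1), $d(x,p)+d(x,q)=d(p,q)$ for all $x$. If $d(p,q)\neq0$, then $p,q$ is an axis. So $d(p,q)=0$, and all other points lie on the bisector plane of $pq$. Two such pairs would have different bisector planes, putting eight points on a line. So there is at most one such pair, and $|u(X)|\ge11$.

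Let $U$ be the additive group generated by $u(X)$. By (1), $[U,U]\subseteq V$. For $k$-independent $v,v'\in U$, the map $w\mapsto([v,w],[v',w])$ embeds $U$ in $V^2$. As $|U|\geq11$, this map is bijective. Hence $|U|=16$, and $|U\cap kv|=4$ for every nonzero $v\in U$. So $U$ determines five directions, and a line in one of these directions meets $U$ in zero or four points.

Suppose no line contains four points of $u(X)$. Counting along the five lines through any point of $u(X)$ gives $|u(X)|\le1+5\cdot2=11$. Equality holds, so each of these lines contains exactly three points of $u(X)$. The lines in one direction then partition eleven points into triples, which is absurd.

So there are $p_1,\dots,p_4\in X$ with $u(p_i)=u(p_1)+t_iv$, where $0\ne v\in U$ and the $t_i\in k$ are distinct. Put $\mu(x)=[v,u(x)+u(p_1)]$. Then (1) gives
$$d(x,p_i)+d(x,p_j)=d(p_i,p_j)+(t_i+t_j)\mu(x).\tag{2}$$
Let $Y=\{x\in X:\mu(x)\ne0\}$. It consists of the points whose image is none of the $u(p_i)$, so $|Y|\ge7$.

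**Step 2: the $p_i$ form a rectangle in $\mathbb R^3$.**

The *code* of $x\in Y$ is $(d(x,p_1),\dots,d(x,p_4))\in R^4$. A *tie* is a pair of positions with equal entries. Every code has a tie, since $|R|=3$. Equation (2) shows two things:

* $\mu(x)$ determines the code up to adding one element of $V$ to all entries;
* $ij$ is a tie exactly when $\mu(x)=d(p_i,p_j)/(t_i+t_j)$.

If a code has $\nu$ distinct entries, then only $4-\nu$ of its four translates avoid the element of $V\setminus R$, while it has at least $4-\nu$ ties. So for each value of $\mu$ there are at most as many codes as ties. Summing over $\mu\ne0$, the number of codes is at most
$$N=\#\{i<j:d(p_i,p_j)\ne0\}\le6.$$

The $p_i$ are not collinear in $\mathbb R^3$: otherwise, by (G3), two squared distances would have ratio 9 and hence the same residue. By (G1), each code belongs to at most two points, so $N\ge4$. Also, since $|Y|>6$, two points of $Y$ share a code. The $p_i$ lie on the bisector plane of these two points, so they are coplanar.

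Put $y_i=d(p_1,p_i)\in V$. By (2), $d(p_i,p_j)=y_i+y_j$. If $0\notin R$, the $y_i$ are the four elements of $V$. If $0\in R$, they take at most two values, because the pairwise sums of three distinct elements of $V$ exhaust $V\setminus\{0\}$. Then $N\ge4$ forces each value to occur twice. In both cases $\sum y_i=0$, so disjoint pairs of the $p_i$ have equal lengths. By (G4), the $p_i$ form a rectangle.

Three vertices of a rectangle determine the fourth, so no $p_i$ can be replaced by another point with the same image. Hence $|Y|=8$.

**Step 3: a contradiction.**

Label the rectangle cyclically. Every point $x$ satisfies
$$D(x,p_1)+D(x,p_3)=D(x,p_2)+D(x,p_4).\tag{3}$$
So the entries of a code sum to zero, and the complement of a tie is a tie. If $13$ and $24$ are ties, then (3) makes the code constant. Thus every code has the shape $(\alpha,\alpha,\beta,\beta)$ or $(\alpha,\beta,\beta,\alpha)$.

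A constant code would share a tie, and hence its value of $\mu$, with every code. All codes would then be constant, giving $|Y|\le2\cdot3$. So $\alpha\ne\beta$ in every code.

Codes of the same shape share a tie, so they have the same $\mu$. By (2) for the pair $13$, they have the same $\alpha+\beta$, and so the same set $\{\alpha,\beta\}$. There are therefore at most two codes of each shape, differing by the exchange of $\alpha$ and $\beta$. As $|Y|=8$, all four codes occur twice. So by (G1), $Y$ contains every point of space with one of these four lists of distances. Reflection in the centre of the rectangle permutes the lists. Hence $X$ is centrally symmetric.

The two shapes have different ties, hence different $\mu$, hence different sets $\{\alpha,\beta\}$ by (2). So all three distances, including the largest, occur between the $p_i$ and $Y$. But in a centrally symmetric set the largest distance occurs only between opposite points, by the triangle inequality through the centre. The point opposite to $p_i$ is a vertex of the rectangle, so it is not in $Y$. This is a contradiction. ∎

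**Proposition 4.** *If $X$ has an axis $p,q$, then $X$ is the vertex set of a regular icosahedron.*

*Proof.* The ten other points lie on two circles about the line $pq$, which are mirror images in the bisector plane of $pq$. Both circles are occupied, by (G3). The valuation is not needed here, so rescale to give the circles radius 1. Let them lie at heights $\pm h/2$, where $h>0$.

Let $S,T\subset\mathbb R/2\pi\mathbb Z$ be the angular positions of the points on the two circles. The squared distances between points on different circles are
$$h^2+2-2\cos\theta,\qquad\theta\in B:=S-T.\tag{4}$$
So the cosine takes at most three values on $B$, and $|B|\le6$.

By Kneser's theorem, the stabiliser $H$ of $B$ has order $n\ge10-6=4$. Thus $B$ is a single coset of $H$, and each of $S,T$ lies in a coset of $H$. It follows that $n\in\{5,6\}$. Two elements of $B$ have equal cosines, so the cosets $B$ and $-B$ meet and therefore coincide. Hence $B=H$ or $B=H+\pi/n$.

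Suppose $n=6$. The cosine takes four values on $H$, so $B=H+\pi/6$, and the three values in (4) form an arithmetic progression. But one circle carries five vertices of a regular hexagon, whose squared distances are $1,3,4$. This is a contradiction.

So $n=5$. Both circles carry regular pentagons, with squared distances
$$\sigma=\tfrac12(5-\sqrt5),\qquad\sigma'=\tfrac12(5+\sqrt5).$$
The values in (4) are
$$h^2,\ \ h^2+\sigma,\ \ h^2+\sigma'\quad\text{if }B=H,$$
$$h^2+\sigma-1,\ \ h^2+\sigma'-1,\ \ h^2+4\quad\text{if }B=H+\pi/5.$$
In each list the last value exceeds $\sigma'$, so the first two must be $\sigma$ and $\sigma'$. The first list is impossible because $\sigma'\ne2\sigma$. The second gives $h=1$. The ten points are therefore the vertices of a regular icosahedron other than its two poles at heights $\pm\sqrt5/2$. The squared distances of $X$ are $\sigma,\sigma',5$.

Finally, $p$ and $q$ have heights $\pm t$ with $t>0$, and $4t^2\le5$. Since $s>r\geq\sigma$, we also have
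$$1+\bigl(t+\tfrac12\bigr)^2=s\ge\sigma'=1+\bigl(\tfrac{\sqrt5}2+\tfrac12\bigr)^2.$$
So $t=\sqrt5/2$, and $p,q$ are the poles. ∎

## 4. Case (b) is impossible

Suppose $R=\{0,1\}$. Call a pair of distinct points *red* if $d=0$ and *blue* if $d=1$.

Let $\varepsilon:\mathbb F_2^2\to\mathbb F_2$ be the indicator function of the nonzero vectors. Then $[v,w]=\varepsilon(v)+\varepsilon(w)+\varepsilon(v+w)$. With $\zeta=z+\varepsilon\circ u$, equation (1) becomes
$$d(x,y)=\zeta(x)+\zeta(y)+\varepsilon(u(x)+u(y)).$$
Number the vectors of $\mathbb F_2^2$ from 1 to 4. Split the $i$th fibre of $u$ into $P_i$, where $\zeta=0$, and $Q_i$, where $\zeta=1$. This partitions $X$ into eight *classes*, some possibly empty, with the following property.

> A pair is red exactly when it lies within a class or joins $P_i$ to $Q_j$ with $i\ne j$.

Thus the classes are the vertices of a cube, and distinct classes are joined in red exactly when they are adjacent. The description is symmetric under permuting the indices and exchanging $P$ with $Q$. Both colours occur, so the blue pairs have either one length or two.

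### 4.1. One blue length

There is no blue $K_{3,3}$, by (G1). A red clique has at most two distances, so it has at most six points by (G5). For $i\ne j$, the sets $P_i\cup Q_j$ and $P_j\cup Q_i$ are completely joined in blue. Hence
$$\min\bigl(|P_i\cup Q_j|,\ |P_j\cup Q_i|\bigr)\le2.\tag{5}$$

Suppose every class has at most two points. By (5), any two fibres $P_i\cup Q_i$ contain at most six points together, so each fibre has exactly three. Then every $|P_i|$ is 1 or 2. Two indices with $|P_i|=|P_j|$ now violate (5).

So we may assume $|P_1|\ge3$ and $|Q_2|\ge|Q_3|\ge|Q_4|$. The set $Z=Q_1\cup P_2\cup P_3\cup P_4$ is joined to $P_1$ in blue, so $|Z|\le2$. The red clique $P_1\cup Q_2$ has at most six points. Hence $|Q_3\cup Q_4|\ge4$. This set is joined to $Q_2$ in blue, so $|Q_2|\le2$. It follows that
$$|Q_2|=|Q_3|=|Q_4|=2,\qquad|P_1|=4,\qquad|Z|=2.$$

Now $Q_1$ is empty, since $Q_1\cup Q_2$ is joined in blue to $Q_3\cup Q_4$. By (5), the two points of $Z$ lie in the same $P_j$. The six points of the red clique $P_1\cup Q_j$ are at the blue distance from both of them, so they lie on a circle. This contradicts (G3).

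### 4.2. Two blue lengths

Let the blue squared distances be $a<b$, and let the red one be $c$. Put $\delta=b-a$ and $\lambda=c/\delta$. Both $c$ and $\delta$ lie in $\mathfrak m$. Call two points of the same class *twins*.

**Claim 1.** *$\lambda$ is an algebraic integer. In particular, $c\in\delta\mathcal O$.*

Some class has at most one point, so we can choose $y_0\in X$ such that $X\setminus\{y_0\}$ meets at most seven classes. There is a nonzero $w\in\mathbb R^X$ with $w_{y_0}=0$ that sums to zero on each class and satisfies $\sum_x w_x\,x=0$. Indeed, these are at most ten homogeneous equations in eleven unknowns.

Then $(Dw)_y=\sum_x w_x|x|^2$ is independent of $y$. Let $A$ be the $0/1$ matrix of the pairs with $D=b$. The matrix $D+cI-\delta A$ is constant on each product of two classes, so it annihilates $w$. Therefore $Aw-\lambda w$ is a constant vector. Evaluating it at $y_0$ gives
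$$\lambda w_y=\sum_x(A_{yx}-A_{y_0x})\,w_x.$$
So $\lambda$ is an eigenvalue of an integer matrix.

**Claim 2.** *If $p,q$ and $p',q'$ are twin pairs in different classes, an even number of the four squared distances between the pairs equal $b$.*

Put $e=p-q$ and $e'=p'-q'$. Then $2\langle e,e'\rangle=t\delta$, where the integer $t$ has the parity of the number in question. For all $x\in X$ we have $D(x,p)-D(x,q)\in\{0,\pm\delta,\pm c\}$. Hence $2\langle e,x-y\rangle\in\delta\mathcal O$ for all $x,y\in X$, and likewise for $e'$.

We have $u\ne0$, since otherwise $X$ is a union of two red cliques and has at most eight points by (G2). Choose $x,y$ with $[u(x),u(y)]=1$. Twice the Gram matrix of $x-o,\ y-o,\ e,\ e'$ is singular. Divide its last two rows by $\delta$ and reduce modulo $\mathfrak m$. The result is a singular matrix
$$\begin{pmatrix}0&1&0&0\\1&0&0&0\\ *&*&0&t\\ *&*&t&0\end{pmatrix}$$
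over $k$. So $t$ is even.

**Claim 3.** *At most one class has more than two points.*

Suppose the triangles $x_1x_2x_3$ and $y_1y_2y_3$ lie in different classes. They are joined in blue, by (G2). By Claim 2, there are $\xi,\eta\in\{\pm1\}^3$ with
$$D(x_i,y_j)=\tfrac12(a+b)+\tfrac12\delta\,\xi_i\eta_j.$$
For unit vectors $w,w'\in\mathbb R^3$ with coordinate sum zero, the vectors $\sum w_ix_i$ and $\sum w'_jy_j$ have squared length $c/2$. Their inner product is $-\frac\delta4\langle w,\xi\rangle\langle w',\eta\rangle$.

The planes of the two triangles share a direction, so the maximum of this inner product is $c/2$. The maximum of $|\langle w,\xi\rangle|$ is 0 if $\xi$ is constant and $\sqrt{8/3}$ otherwise, and likewise for $\eta$. So $\frac c2=\frac\delta4\cdot\frac83$. This gives $\lambda=4/3$, contradicting Claim 1.

**Claim 4.** *Suppose twin pairs $p,q$ and $p',q'$ lie in different classes, and two further points $x,y$ are joined in red to all four. Then $xy$ is blue, and $pq,p'q'$ are opposite sides of a rectangle.*

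The segments $pq$ and $p'q'$ are equal chords of a circle with squared diameter $4c-D(x,y)$. Label them so that a rotation of the circle takes $p,q$ to $p',q'$. Then $D(p,p')=D(q,q')$. All four pairs between the two classes have the same colour, so Claim 2 gives $D(p,q')=D(q,p')$.

By (G4) the four points form a rectangle, with squared diagonal $4c-D(x,y)$. If $xy$ were red, this would be $3c$, which lies in $\mathfrak m$ but differs from $c$. So $xy$ is blue, and hence so are the diagonals. The red pairs $pq,p'q'$ are therefore sides.

**Conclusion.** Call a class *big* if it has at least two points. By Claim 4,
$$\text{no big class is adjacent to two big classes.}\tag{6}$$

Suppose some class, say $P_1$, contains a triangle $\Delta$. All other points of $P_1\cup Q_2\cup Q_3\cup Q_4$ are joined to $\Delta$ in red, so there are at most two of them by (G1). Thus $Q_1\cup P_2\cup P_3\cup P_4$ has at least seven points. Claim 3 and (6) force $|Q_1|=1$ and $|P_2|=|P_3|=|P_4|=2$.

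So there are exactly two of those other points. They form a blue pair by (G2), so we may assume that they lie in $Q_2$ and $Q_3$. Both are joined in red to $P_4$. By Claim 4, all three sides of $\Delta$ are parallel to the segment $P_4$, which is absurd.

Hence every class has at most two points. By (6), each face of the cube has at most two big classes, and so carries at most six points. Opposite faces partition $X$, so every face has two classes of size 2 and two of size 1. These sizes alternate around the face, since otherwise its two diagonals would be the parts of a red $K_{3,3}$. We may therefore assume $|P_i|=2$ and $|Q_i|=1$ for all $i$.

Any two of the $P_i$ now have two common red neighbours, so by Claim 4 they are opposite sides of a rectangle. Its other sides are blue and shorter than its diagonals, so they have squared length $a$. The four segments $P_i$ thus have a common bisector plane, in which their four midpoints are mutually equidistant. This contradicts (G2), so case (b) is impossible.

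## 5. Proof of the Theorem

By Lemma 2 and §4, case (a) holds. By Propositions 3 and 4, $X$ is the vertex set of a regular icosahedron, which does have three distances.

If thirteen points had at most three distances, every twelve of them would form a regular icosahedron. This is impossible, since eleven vertices of an icosahedron determine the twelfth. ∎

## Appendix: proof of (G5)

Suppose seven points of $\mathbb R^3$ have squared distances in $\{\alpha,\beta\}$, with $\alpha<\beta$. Let $A$ be the adjacency matrix of the $m$ pairs with $D=\alpha$. By (G2), $0<m<21$. Let $J$ be the all-ones matrix and put $\Pi=I-J/7$. Then
$$M=-\Pi D\Pi=\beta\Pi+(\beta-\alpha)\Pi A\Pi$$
is twice the Gram matrix of the centred points, so it has rank at most 3.

On the six-dimensional space $\mathbf 1^\perp$, the rational operator $\Pi A$ therefore has the eigenvalue $\theta=-\beta/(\beta-\alpha)<-1$ with multiplicity at least 3. The matrix $A-\theta I$ maps this eigenspace into the line $\mathbb R\mathbf 1$. So $\theta$ is an eigenvalue of $A$, and hence an algebraic integer.

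If $\theta$ is irrational, the characteristic polynomial of $\Pi A$ on $\mathbf 1^\perp$ is the cube of the minimal polynomial of $\theta$. The trace $-2m/7$ is then an integer multiple of 3. So $21\mid m$, a contradiction.

Thus $\theta$ is an integer at most $-2$, which gives $\beta\le2\alpha$. Let $S_1$ and $S_2$ be the sums of the entries of $D$ and of their squares. Since $M$ has rank at most 3, the Frobenius norm satisfies
$$\frac{S_1^2}{49}=(\operatorname{tr}M)^2\le3\|M\|^2\le3\Bigl\|D-\frac{S_1}{49}J\Bigr\|^2=3\Bigl(S_2-\frac{S_1^2}{49}\Bigr).$$
So $S_2\ge\frac4{147}S_1^2$. On the other hand, summing $(D(x,y)-\alpha)(D(x,y)-2\alpha)\le0$ over the 42 ordered pairs gives
$$S_2\le3\alpha S_1-84\alpha^2\le\tfrac3{112}S_1^2.$$
This is a contradiction, since $\frac3{112}<\frac4{147}$. ∎
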